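# A short proof of the Michelen–Sahasrabudhe central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelen and Sahasrabudhe proved that a random variable in $\{0,\dots,n\}$ with standard deviation $\sigma>n^{\varepsilon}$ is asymptotically normal if its generating polynomial has no zero within distance $\sigma^{\varepsilon-1}$ of $1$. We give a one-page proof whose only outside tools are Cauchy's coefficient estimate and Lévy's continuity theorem. We write down a circle on which one term of the cumulant series dominates, and the triangle inequality forces that term to be the quadratic one. A second short argument gives the sharp Berry–Esseen form of the theorem, with constant $500$.

## 1. Introduction

Let $X$ take values in $\{0,\dots,n\}$, with mean $\mu$ and standard deviation $\sigma>0$. Write $P(w)=\mathbb E\,w^X$ and $X^*=(X-\mu)/\sigma$. The following is the main theorem of [9].

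**Theorem 1** (Michelen–Sahasrabudhe). *Let $\varepsilon>0$, and let $X_n$ take values in $\{0,\dots,n\}$, with standard deviation $\sigma_n$ and generating polynomial $P_n$. Suppose that, for all large $n$, we have $\sigma_n>n^{\varepsilon}$ and every zero $\zeta$ of $P_n$ satisfies $|1-\zeta|>\sigma_n^{\varepsilon-1}$. Then $X_n^*\to N(0,1)$ in distribution.*

### Previous work

Lebowitz, Pittel, Ruelle and Speer [6] proved asymptotic normality when the zeros avoid a fixed disc about $1$ and $\sigma_n/n^{1/3}\to\infty$. They applied Cauchy's estimate to the cumulant generating function. I know of three earlier routes to Theorem 1.

1. **The original proof** [9] expresses the cumulants through power sums of the zeros and bounds them using Stirling numbers. It then rescales $X_n$, passes to a subsequential limit law and invokes Marcinkiewicz's theorem [8]: a characteristic function $e^{Q}$, with $Q$ a polynomial, has $\deg Q\le2$.

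2. **Cauchy's estimate and Janson's criterion.** Janson [5] showed that standardized variables are asymptotically normal if their cumulants of every sufficiently high order tend to zero. This hypothesis follows from (1) below. It is the shortest route I know from the literature, but the difficulty lies inside the criterion. Its proof again uses rescaling, a subsequential limit and Marcinkiewicz's theorem, followed by the method of moments (see [13, Lemma 3]).

3. **Quantitative theorems.** Michelen and Sahasrabudhe [10] later proved the sharp bound $O(\log n/(\delta\sigma))$ on the Kolmogorov distance to the normal law, where $\delta<1$ is the radius of a zero-free disc about $1$. Their proof is a long argument with harmonic functions. Dinh, Ghosh, Tran and Tran [1] proved a version for general real random variables.

Eremenko and Fryntov [2] gave a short proof of a companion result in [10]. It assumes that a whole sector about the positive axis is zero-free, so it does not cover Theorem 1.

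### What is new

The main contribution is the proof of Theorem 1 in Section 2. It works directly with $X_n^*$. It needs no subsequence, auxiliary limit law, method of moments or potential theory, and it does not quote any theorem of Marcinkiewicz type.

Written out in full, route 2 has five parts:

- (a) bound the cumulants by Cauchy's estimate;
- (b) rescale and extract a limit law;
- (c) identify the transform of that law as $e^Q$ on the whole complex plane;
- (d) test the inequality $|\mathbb E e^{zY}|\le \mathbb E e^{(\operatorname{Re}z)Y}$ in a suitable direction, as in the classical proof of Marcinkiewicz's theorem [7, 8];
- (e) undo the rescaling and apply the method of moments.

We keep (a) and (d), and an explicit choice of radius makes the other three parts unnecessary. That choice is in the spirit of the maximal-term method of Wiman and Valiron [4], which Ostrovskii [11] applied to entire characteristic functions. No result of that theory is used.

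As a supplement, Section 3 gives a short proof of the sharp bound of [10]. The constant stated there is $2^{3261}$. Below, $\Phi$ is the standard normal distribution function.

**Theorem 2.** *Let $n\ge2$ and $0<\delta\le1$. Let $X$ take values in $\{0,\dots,n\}$ with $\sigma>0$, and suppose that every zero $\zeta$ of $P$ satisfies $|1-\zeta|\ge\delta$. Then*
$$\sup_{x\in\mathbb R}\bigl|\mathbb P(X^*\le x)-\Phi(x)\bigr|\le\frac{500\log n}{\delta\sigma}.$$

## 2. Proof of Theorem 1

We take $n$ large and drop it from the notation. Since $n^\varepsilon<\sigma\le n$, we have $\varepsilon<1$. Put
$$\delta=\sigma^{\varepsilon-1}\le1,\qquad R=\delta\sigma/3\ge n^{\varepsilon^2}/3 .$$

**Step 1: the cumulant series** (as in [6]). For $|z|\le R$ we have $|e^{z/\sigma}-1|\le e^{\delta/3}-1\le\delta/2$. Summing over the at most $n$ zeros of $P$, with multiplicity, define
$$K(z)=\sum_\zeta \operatorname{Log}\Bigl(1+\frac{e^{z/\sigma}-1}{1-\zeta}\Bigr).$$
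Each fraction has modulus at most $1/2$. So $K$ is analytic on a neighbourhood of the disc $|z|\le R$, and $|K|\le n\log 2\le n$ on that disc.

Since $P(1)=1$, we have $e^{K(z)}=P(e^{z/\sigma})=\mathbb E\,e^{zX/\sigma}$. Also $K(0)=0$. Thus $K(z)=\sum_{k\ge1}a_kz^k$ is the cumulant generating function of $X/\sigma$. Its coefficients are real, with $a_1=\mu/\sigma$ and $a_2=1/2$. Cauchy's estimate gives
$$|a_k|\le nR^{-k}.\tag{1}$$
The triangle inequality $|\mathbb E\,e^{zX/\sigma}|\le\mathbb E\,e^{(\operatorname{Re}z)X/\sigma}$ gives
$$\operatorname{Re}K(z)\le K(\operatorname{Re}z)\qquad(|z|\le R).\tag{2}$$

**Step 2: on a suitable circle, one nonlinear term dominates.** Fix an integer $d>\varepsilon^{-2}$, so that $d\ge 2$, and put $q=\log n$. Choose $m\in\{2,\dots,d\}$ to maximize $|a_m|q^{m^2}$. Set
$$\rho=q^{2m},\qquad T=|a_m|\rho^m,\qquad S=\sum_{k\ge2,\ k\ne m}|a_k|\rho^k .$$
For $2\le k\le d$, completing the square gives
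$$|a_k|\rho^k=|a_k|q^{k^2}\cdot q^{m^2-(k-m)^2}\le T\,q^{-(k-m)^2}.$$
So the terms of $S$ with $k\le d$ sum to at most $dT/q$. The case $k=2$ also shows that $T\ge\rho^2/2\ge1/2$.

For the remaining terms, note that $\rho/R\le3(\log n)^{2d}n^{-\varepsilon^2}\le1/2$ for large $n$. By (1) and $d\varepsilon^2>1$,
$$\sum_{k>d}|a_k|\rho^k\le n(\rho/R)^d\to0 .$$
Hence
$$S/T\to0.\tag{3}$$

**Step 3: the dominant term is quadratic.** Suppose that $m\ge3$. Let $z=\rho e^{i\theta}$, where $\theta=2\pi/m$ if $a_m>0$ and $\theta=\pi/m$ if $a_m<0$. Then $a_mz^m=T$. Since $3\le m\le d$, we have $\pi/d\le\theta\le\pi-\pi/d$, and so
$$|a_m(\operatorname{Re}z)^m|=T|\cos\theta|^m\le T\cos(\pi/d).$$
The linear terms on the two sides of (2) cancel, and what remains implies
$$T-S\le T\cos(\pi/d)+S .$$
As $d$ is fixed, this contradicts (3) once $n$ is large. So $m=2$ for all large $n$.

**Step 4: conclusion.** Now $T=\rho^2/2$ and $\rho=q^4\to\infty$. Fix $t\in\mathbb R$. Once $\rho\ge|t|$,
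$$\Bigl|\sum_{k\ge3}a_k(it)^k\Bigr|\le\frac{t^2}{\rho^2}\,S=\frac{t^2}{2}\cdot\frac ST\to0 .$$
Therefore $\mathbb E\,e^{itX^*}=\exp\bigl(\sum_{k\ge2}a_k(it)^k\bigr)\to e^{-t^2/2}$. Lévy's continuity theorem finishes the proof. ∎

## 3. Supplement: proof of Theorem 2

This section is not needed for Theorem 1. Comparing a harmonic function with its reflection is an idea from [10], and differentiating the comparison is from [2]. Here an explicit barrier, $\cosh x\sin y$, makes that argument local. The classical coefficient argument for typically real functions, going back to Rogosinski [12], then bounds every cumulant in terms of the variance. It replaces the Harnack and cumulant-comparison lemmas of [10] and the Poisson kernel estimates of [2].

Step 1 used only that $0<\delta\le 1$ and that $|1-\zeta|\ge\delta$ for all zeros. So it applies here, with $R=\delta\sigma/3$. Put
$$L=\log(2n)>1,\qquad r=\frac{R}{L+2},\qquad F(z)=K(rz).$$
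We show that the Kolmogorov distance is at most $33/r$. This suffices, because $33/r=99(L+2)/(\delta\sigma)$ and $L+2\le5\log n$ for $n\ge2$. We may assume $r\ge2$, since otherwise the bound is trivial.

For $|z|\le L+2$, the point $w=e^{rz/\sigma}$ satisfies $|w|\le3/2$ and $|w-\zeta|\ge\delta/2$ for every zero $\zeta$. Hence
$$|F'(z)|=\frac r\sigma\Bigl|\sum_\zeta\frac{w}{w-\zeta}\Bigr|\le\frac{3nr}{\delta\sigma}=\frac n{L+2}\le\frac n3.\tag{4}$$

**A lower bound for $\operatorname{Im}F'$.** Write $u(x,y)=\operatorname{Re}F(x+iy)$ and fix $0<s\le1$. On the rectangle $[-L,L]\times[0,s]$, consider the harmonic function
$$v(x,y)=u(x,s-y)-u(x,s+y)+\cosh x\,\sin y .$$
It is nonnegative on the boundary:

- On $y=0$ it vanishes.
- On $y=s$ we have $v\ge u(x,0)-u(x,2s)\ge0$, by (2).
- On $x=\pm L$ we have $v\ge-2ny/3+n\sin y\ge0$, by (4), $\cosh L\ge n$ and $0\le y\le1$.

By the minimum principle, $v\ge0$ on the rectangle. Since $v(x,0)=0$ and $u_y=-\operatorname{Im}F'$, it follows that
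$$0\le v_y(x,0)=2\operatorname{Im}F'(x+is)+\cosh x .$$
Taking $x+is=e^{i\theta}$ and using $\cosh1<2$, we obtain
$$\operatorname{Im}F'(e^{i\theta})\ge-1\qquad(0<\theta<\pi).\tag{5}$$

**The cumulant bound.** Write $F'(z)=\sum_{j\ge0}c_jz^j$. Then $c_j=(j+1)a_{j+1}r^{j+1}$, so $c_1=r^2$, and
$$\operatorname{Im}F'(e^{i\theta})=\sum_{j\ge1}c_j\sin j\theta .$$
On $[0,\pi]$ we have $|\sin j\theta|\le j\sin\theta$, by induction on $j$. So both weights $j\sin\theta\pm\sin j\theta$ lie between $0$ and $2j\sin\theta$. For $j\ge2$, orthogonality and (5) give
$$\frac\pi2\,(jc_1\pm c_j)=\int_0^\pi\operatorname{Im}F'(e^{i\theta})\,(j\sin\theta\pm\sin j\theta)\,d\theta\ge-4j .$$
Thus $|c_j|\le j(r^2+8/\pi)\le2jr^2$, and therefore
$$|a_k|\le2r^{2-k}\qquad(k\ge3).\tag{6}$$

**Smoothing.** The last step is standard. Let $\varphi(t)=\mathbb E\,e^{itX^*}$. For real $t$ with $|t|\le r/9$, we have $\varphi(t)=e^{-t^2/2+g(t)}$, where $g(t)=\sum_{k\ge3}a_k(it)^k$. By (6),
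$$|g(t)|\le\frac{9|t|^3}{4r}\le\frac{t^2}4 .$$
Since $|e^g-1|\le|g|e^{|g|}$, in this range
$$|\varphi(t)-e^{-t^2/2}|\le\frac{9|t|^3}{4r}\,e^{-t^2/4}.$$
Esseen's smoothing inequality [3, Chapter XVI] states that, for every $U>0$,
$$\sup_x|\mathbb P(X^*\le x)-\Phi(x)|\le\frac1\pi\int_{-U}^{U}\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,U}.$$
Take $U=r/9$ and use $\int_{\mathbb R}t^2e^{-t^2/4}\,dt=4\sqrt\pi$. The right side is at most
$$\Bigl(\frac9{\sqrt\pi}+\frac{216}{\pi\sqrt{2\pi}}\Bigr)\frac1r<\frac{33}r .$$
This proves Theorem 2. ∎

**Remark.** The logarithm is necessary, as shown in [9, 10]. Here is a binomial version of the example in [9]. Fix $\lambda>0$, put $k=\lfloor\log n\rfloor$ and $N=\lfloor n/k\rfloor$, and for large $n$ let $X_n$ be $k$ times a $\operatorname{Bin}(N,\lambda/N)$ variable. All zeros of $P_n$ have modulus $(N/\lambda-1)^{1/k}\to e$, so eventually they satisfy $|1-\zeta|>1$. Also $\sigma_n\sim\sqrt\lambda\,\log n$, where $\lambda$ may be arbitrarily large. Yet $X_n^*$ converges to a standardized Poisson variable, which is not normal.
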